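\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of improved critical restriction estimates]{A short proof of improved critical geodesic restriction estimates on nonpositively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, on a compact surface of nonpositive curvature, the $L^4$ geodesic restriction estimate for eigenfunctions improves by a factor $(\log\lambda)^{-1/4}$. This bound is due to Blair. It contains the $(\log\log\lambda)^{-1/8}$ improvement of Xi and Zhang, as well as their $(\log\lambda)^{-1/4}$ improvement on hyperbolic surfaces. The earlier proofs of a logarithmic gain analyze degenerate oscillatory integrals on the universal cover. We observe that the degeneracy disappears once the usual set of deck transformations near the geodesic is enlarged to include their inverses. Starting from the Hadamard parametrix, the proof then needs only a count of orbit points, geodesic polar coordinates and one integration by parts.
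\end{abstract}

\maketitle

\section{Introduction}
Let $(M,g)$ be a smooth compact connected Riemannian surface without boundary, with Gaussian curvature $K$, and put $P=\sqrt{-\Delta_g}$. We write $\chi_I$ for the spectral projection of $P$ onto an interval $I$, and $e_\lambda$ for an eigenfunction with
\[Pe_\lambda=\lambda e_\lambda,\qquad \|e_\lambda\|_{L^2(M)}=1.\]

One way to measure the concentration of $e_\lambda$ is to restrict it to the members of $\varPi$, the family of geodesic segments of length one. The universal bounds, due to Burq, G\'erard and Tzvetkov \cite{burq} and Hu \cite{hu}, are
\begin{equation}\label{rest}
\sup_{\gamma\in\varPi}\|e_\lambda\|_{L^p(\gamma)}\le
\begin{cases}
C\lambda^{\frac14},&2\le p\le4,\\
C\lambda^{\frac12-\frac1p},&4\le p\le\infty.
\end{cases}
\end{equation}
They are sharp on the round sphere. The exponent $p=4$ is critical, since there both concentration at a point and concentration along a geodesic are extremal.

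When $K\le0$ more is true. Building on B\'erard's work \cite{berard}, Chen \cite{chen} gained a factor $(\log\lambda)^{-1/2}$ for $p>4$. Sogge and Zelditch \cite{sz} obtained $o(\lambda^{1/4})$ for $p<4$, and Blair and Sogge \cite{top} later proved
\begin{equation}\label{L2}
\|\chi_{[\lambda,\lambda+(\log\lambda)^{-1}]}f\|_{L^2(\gamma)}\le C\lambda^{\frac14}(\log\lambda)^{-\frac14}\|f\|_{L^2(M)}.
\end{equation}
At the critical exponent the first improvement was the $o(\lambda^{1/4})$ bound of Chen and Sogge \cite{chensogge}. The main theorem of Xi and Zhang \cite[Theorem 1]{xz} makes it quantitative:
\begin{equation}\label{loglog}
\|\chi_{[\lambda,\lambda+(\log\lambda)^{-1}]}f\|_{L^4(\gamma)}\le C\lambda^{\frac14}(\log\log\lambda)^{-\frac18}\|f\|_{L^2(M)}.
\end{equation}
Their proof combines \eqref{L2}, B\'erard's kernel bound, a weak-type argument of Sogge \cite{sogge} and a Lorentz space estimate of Bak and Seeger \cite{seeger}. By a different method, based on computations in the hyperbolic plane, they gained $(\log\lambda)^{-1/4}$ in constant negative curvature \cite[Theorem 2]{xz}. Blair \cite{blair} extended that gain to all nonpositively curved surfaces by developing a formula for the third variation of arc length.

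The aim of this note is a simpler proof of these critical estimates. We prove them in Blair's form, which implies \eqref{loglog}.

\begin{theorem}\label{thm1}
Suppose that $K\le0$. There is a constant $C=C(M,g)$ such that, for all $\lambda\gg1$, $\gamma\in\varPi$ and $f\in L^2(M)$,
\begin{equation}\label{main}
\|\chi_{[\lambda,\lambda+(\log\lambda)^{-1}]}f\|_{L^4(\gamma)}\le C\lambda^{\frac14}(\log\lambda)^{-\frac14}\|f\|_{L^2(M)}.
\end{equation}
In particular, $\sup_{\gamma\in\varPi}\|e_\lambda\|_{L^4(\gamma)}\le C\lambda^{\frac14}(\log\lambda)^{-\frac14}$.
\end{theorem}

In negative curvature the same argument gives a better power.

\begin{theorem}\label{thm2}
If $K<0$ everywhere, then Theorem \ref{thm1} holds with $(\log\lambda)^{-\frac12}$ in place of $(\log\lambda)^{-\frac14}$.
\end{theorem}

The outline of the proof is that of \cite[Section 3]{xz} and \cite{blair}, which in turn comes from \cite{sz}, \cite{chensogge} and \cite{top}. One lifts $\gamma$ to a segment of a complete geodesic $\ell$ in the universal cover, and writes the relevant operator as a sum over deck transformations $\alpha$. Those $\alpha$ which move the segment into a tube about $\ell$ are few, and size estimates suffice for them. The others give oscillatory integral operators. Their phases degenerate when $\alpha(\ell)$ crosses the original segment, and it is this case that calls for third derivatives of the distance function and for stationary phase in \cite{xz} and \cite{blair}.

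However, if $\alpha(\ell)$ passes near the segment, then $\alpha^{-1}$ moves the segment into the tube about $\ell$. So the troublesome $\alpha$ are no more numerous than those already set aside, and size estimates suffice for them too. Every remaining phase is nondegenerate. This observation, which we have not found in the literature, is the one new idea here. With it we need neither \eqref{L2} nor \cite{seeger}, and we avoid Toponogov's theorem, the third variation and degenerate oscillatory integrals. Apart from textbook facts, the only result quoted in the proof is B\'erard's form \eqref{hadamard} of the Hadamard parametrix, on which the earlier proofs also rest.

Section 2 contains the proof of Theorem \ref{thm1}, and Section 3 the one change needed for Theorem \ref{thm2}.

We assume from now on that $-1\le K\le0$ and that the injectivity radius is at least $10$. This is arranged by replacing $g$ with $L^2g$ for a large integer $L$. A unit segment then becomes $L$ unit segments, and the spectral window is carried into the corresponding window at frequency $\lambda/L$. The notation $X\lesssim Y$ means $X\le CY$. Constants may change from line to line, but never depend on $\gamma$, $\lambda$, or the parameters $T$ and $\alpha$ below.

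\section{Surfaces with nonpositive curvature}

\subsection{Reduction to the universal cover}
Fix an even Schwartz function $\eta\ge0$ with $\eta\ge1$ on $[-1,1]$ and $\operatorname{supp}\hat\eta\subset(-1,1)$. For $1\le T\le\log\lambda$ put
\begin{equation}\label{m}
m(\mu)=\sum_\pm\eta(T(\mu\pm\lambda))=\frac1{\pi T}\int\hat\eta(\tau/T)\cos(\lambda\tau)\cos(\tau\mu)\,d\tau.
\end{equation}
Parametrize $\gamma$ by arc length on $[0,1]$, and let $S$ be the integral operator on $[0,1]$ with kernel $m(P)(\gamma(t),\gamma(s))$. Let $\{e_j\}$ be a real orthonormal basis with $Pe_j=\lambda_je_j$. Since $m\ge0$, and $m\ge1$ on $I=[\lambda,\lambda+(\log\lambda)^{-1}]$, the Cauchy--Schwarz inequality gives, for $\|f\|_{L^2(M)}=1$,
\begin{equation}\label{dual}
\Big|\int_0^1(\chi_If)(\gamma(t))\,\overline{h(t)}\,dt\Big|^2\le\sum_jm(\lambda_j)\Big|\int_0^1e_j(\gamma(t))\,\overline{h(t)}\,dt\Big|^2=\langle Sh,h\rangle.
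\end{equation}
We write $\|\cdot\|$ for the operator norm from $L^{4/3}([0,1])$ to $L^4([0,1])$. By duality, Theorem \ref{thm1} follows once we find a constant $0<c\le1$ such that
\begin{equation}\label{goal}
\|S\|\lesssim\lambda^{\frac12}T^{-\frac12}\qquad\text{for }T=c\log\lambda.
\end{equation}

Let $(\widetilde M,\tilde g)$ be the universal cover, $d$ its distance function and $\Gamma$ the group of deck transformations. By the Cartan--Hadamard theorem, geodesic polar coordinates $(r,\omega)$ about any $x\in\widetilde M$ are global. In these coordinates
\begin{equation}\label{polar}
\tilde g=dr^2+J^2d\omega^2,\qquad J_{rr}=-KJ,\qquad J|_{r=0}=0,\qquad J_r|_{r=0}=1.
\end{equation}
Since $-1\le K\le0$, Sturm comparison gives
\begin{equation}\label{sturm}
r\le J\le\sinh r,\qquad 1\le J_r\le\cosh r.
\end{equation}
We denote by $J(x,y)$ the value of $J$ at $y$, in the coordinates centered at $x$.

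Lift $\gamma$ and extend it to a unit speed geodesic $\tilde\gamma:\mathbb R\to\widetilde M$. For $\alpha\in\Gamma$ and $t,s\in[0,1]$ set
\[\ell=\tilde\gamma(\mathbb R),\qquad o=\tilde\gamma(0),\qquad|\alpha|=d(o,\alpha o),\qquad\phi_\alpha(t,s)=d(\tilde\gamma(t),\alpha\tilde\gamma(s)).\]
Then $|\alpha^{-1}|=|\alpha|$ and $|\alpha|-2\le\phi_\alpha\le|\alpha|+2$. By our assumption on the injectivity radius, the points $\alpha o$ are at least $20$ apart.

Let $k(x,y)$ be the kernel of $m(\sqrt{-\Delta_{\tilde g}})$. By \eqref{m} and finite propagation speed, it vanishes when $d(x,y)\ge T$. The kernel of $\cos\tau P$ is the sum over $\Gamma$ of the corresponding kernel on $\widetilde M$, so
\[S=\sum_{|\alpha|\le T+2}S_\alpha,\qquad S_\alpha h(t)=\int_0^1k(\tilde\gamma(t),\alpha\tilde\gamma(s))\,h(s)\,ds.\]
There are $O(e^T)$ terms. Indeed, the unit balls about the points $\alpha o$ are disjoint, and by \eqref{sturm} a ball of radius $r$ has area between $\pi r^2$ and $2\pi e^r$.

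We use the following standard description of $k$; compare \cite[Lemma 3.1]{chensogge}. It is proved in Section \ref{proofs}.

\begin{lemma}\label{kernel}
Write $r=d(x,y)$ and $J=J(x,y)$. For $r>0$,
\begin{equation}\label{size}
|k(x,y)|\lesssim\lambda^{\frac12}T^{-1}J^{-\frac12}+e^{CT}.
\end{equation}
For $r\ge1$, with $c_0=(2\pi^3)^{-1/2}$,
\begin{equation}\label{asym}
k(x,y)=c_0\lambda^{\frac12}T^{-1}\,\hat\eta(r/T)J^{-\frac12}\cos(\lambda r-\tfrac\pi4)+O(e^{CT}).
\end{equation}
\end{lemma}

\subsection{A symmetric tube}
Define
\[\Gamma_{\rm tube}=\{\alpha\in\Gamma:\ d(\alpha o,\ell)\le2\ \text{ or }\ d(o,\alpha\ell)\le2\}.\]
The first condition is essentially that of Blair and Sogge \cite{top}. The second says that $\alpha^{-1}$ satisfies the first. For every integer $n\ge0$ we have
\begin{equation}\label{count}
\#\{\alpha\in\Gamma_{\rm tube}:\ n\le|\alpha|<n+1\}\le4.
\end{equation}
To see this, suppose that $n\le|\alpha|<n+1$ and $d(\alpha o,\tilde\gamma(u))\le2$ for some $u\in\mathbb R$. Then $n-2\le|u|\le n+3$, so $\alpha o$ lies within distance $5$ of $\tilde\gamma(n)$ or of $\tilde\gamma(-n)$. A ball of radius $5$ contains at most one orbit point. Hence at most two $\alpha$ in this range satisfy the first condition, and only their inverses satisfy the second.

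For the identity we have $J\ge|t-s|$, so \eqref{size} and the Hardy--Littlewood--Sobolev inequality give
\begin{equation}\label{id}
\|S_{\rm Id}\|\lesssim\lambda^{\frac12}T^{-1}+e^{CT}.
\end{equation}
For $\alpha\ne{\rm Id}$ we have $|\alpha|\ge20$, and so $J\ge\phi_\alpha\ge|\alpha|/2$. The norm $\|S_\alpha\|$ is at most the supremum of the modulus of the kernel. Therefore \eqref{size} and \eqref{count} give
\begin{equation}\label{tube}
\sum_{\alpha\in\Gamma_{\rm tube}\setminus\{{\rm Id}\}}\|S_\alpha\|\lesssim\sum_{1\le n\le T+2}\big(\lambda^{\frac12}T^{-1}n^{-\frac12}+e^{CT}\big)\lesssim\lambda^{\frac12}T^{-\frac12}+Te^{CT}.
\end{equation}

\subsection{An oscillatory integral estimate}
For the other terms any power saving in $\lambda$ is enough. A crude version of H\"ormander's $L^2$ theorem \cite{hormander} provides one.

\begin{proposition}\label{osc}
Let $\phi,a\in C^\infty([0,1]^2)$ with $\phi$ real, and suppose that for some $A\ge1$
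\[|\phi_{st}|\ge A^{-1},\qquad|\phi_{ss}|+|a|+|a_s|\le A.\]
Then the operator $Uh(t)=\int_0^1e^{i\lambda\phi(t,s)}a(t,s)h(s)\,ds$ satisfies $\|U\|\le CA^2\lambda^{-\frac18}$, with an absolute constant $C$.
\end{proposition}

\begin{proof}
The kernel of $UU^*$ is $H(t,t')=\int_0^1e^{i\lambda\psi(s)}b(s)\,ds$, where
\[\psi(s)=\phi(t,s)-\phi(t',s),\qquad b(s)=a(t,s)\overline{a(t',s)}.\]
We have $|\psi''|\le2A$ and $|b|+|b'|\le3A^2$, while $|\psi'|\ge|t-t'|/A$ by the mean value theorem. For $t\ne t'$, one integration by parts gives
\[|H(t,t')|\le\frac2\lambda\sup\Big|\frac b{\psi'}\Big|+\frac1\lambda\int_0^1\Big|\frac{b'}{\psi'}-\frac{b\psi''}{(\psi')^2}\Big|\,ds\lesssim\frac{A^5}{\lambda|t-t'|^2}.\]
As also $|H|\le A^2$, we get $|H|\lesssim A^5(1+\lambda|t-t'|^2)^{-1}$. Young's inequality now yields $\|U\|_{L^2\to L^2}^2\lesssim A^5\lambda^{-1/2}$. Interpolating with $\|U\|_{L^1\to L^\infty}\le A$, we obtain $\|U\|\lesssim A^{7/4}\lambda^{-1/8}$.
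\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
The next lemma, also proved in Section \ref{proofs}, shows that Proposition \ref{osc} applies to every term outside the tube.

\begin{lemma}\label{phase}
Let $\alpha\notin\Gamma_{\rm tube}$ and $|\alpha|\le T+2$. Put
\[\phi=\phi_\alpha,\qquad a(t,s)=\hat\eta(\phi(t,s)/T)\,J(\tilde\gamma(t),\alpha\tilde\gamma(s))^{-\frac12}.\]
Then, on $[0,1]^2$,
\[|\phi_{st}|\gtrsim e^{-3T},\qquad|\phi_{ss}|+|a|+|a_s|\lesssim e^{2T}.\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\alpha$ be as in Lemma \ref{phase}. Write the cosine in \eqref{asym} as a sum of two exponentials, and apply Proposition \ref{osc} with the phases $\pm\phi_\alpha$ and $A=Ce^{3T}$. This gives $\|S_\alpha\|\lesssim\lambda^{3/8}e^{6T}+e^{CT}$. There are $O(e^T)$ such terms, so
\begin{equation}\label{outside}
\sum_{\alpha\notin\Gamma_{\rm tube}}\|S_\alpha\|\lesssim\lambda^{\frac38}e^{CT}.
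\end{equation}
Adding \eqref{id}, \eqref{tube} and \eqref{outside}, we find a constant $C_1\ge1$ such that
\[\|S\|\lesssim\lambda^{\frac12}T^{-\frac12}+\lambda^{\frac38}e^{C_1T}.\]
If $T=(16C_1)^{-1}\log\lambda$, the last term equals $\lambda^{7/16}$, and \eqref{goal} follows.
\end{proof}

\subsection{Proof of the lemmas}\label{proofs}

\begin{proof}[Proof of Lemma \ref{kernel}]
Both assertions are trivial for $r\ge T$, so let $0<r<T$. We quote the Hadamard parametrix with the bounds of B\'erard \cite{berard}; see also \cite[Section 3]{ht} and \cite[Section 3.6]{hangzhou}. On the universal cover of a compact surface with $K\le0$, for a large fixed $N$,
\begin{equation}\label{hadamard}
\begin{split}
\big(\cos\tau\sqrt{-\Delta_{\tilde g}}\big)(x,y)={}&\Big(\frac rJ\Big)^{\frac12}\frac1{(2\pi)^2}\int_{\mathbb R^2}e^{ir\xi_1}\cos(\tau|\xi|)\,d\xi\\
&+\sum_{\nu=1}^Nw_\nu(x,y)\,|\tau|\,(\tau^2-r^2)_+^{\nu-\frac32}+R(\tau,x,y)
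\end{split}
\end{equation}
as distributions in $\tau$, where $|w_\nu(x,y)|\lesssim e^{Cr}$ and $|R(\tau,x,y)|\lesssim e^{C|\tau|}$.

Since $\int_r^T\tau(\tau^2-r^2)^{\nu-3/2}\,d\tau\le T^{2\nu-1}$ for $\nu\ge1$, the second line of \eqref{hadamard} has norm $O(e^{CT})$ in $L^1([-T,T])$. By \eqref{m}, therefore,
\[k(x,y)=(r/J)^{\frac12}k_0(r)+O(e^{CT}),\]
where $k_0$ is the Euclidean kernel
\[k_0(r)=\frac1{(2\pi)^2}\int_{\mathbb R^2}e^{ir\xi_1}m(|\xi|)\,d\xi=\frac1{2\pi}\int_{-\infty}^\infty\eta(T(\mu-\lambda))\,B(r\mu)\,|\mu|\,d\mu\]
and $B$ is the Bessel function of order zero. The bound $|B(u)|\lesssim|u|^{-1/2}$ gives $|k_0(r)|\lesssim\lambda^{1/2}T^{-1}r^{-1/2}$, which proves \eqref{size}.

For $r\ge1$ and all real $\mu$ we have
\[B(r\mu)|\mu|=\Big(\frac{2\lambda}{\pi r}\Big)^{\frac12}\cos(r\mu-\tfrac\pi4)+O(1+|\mu-\lambda|).\]
If $\mu\ge\lambda/2$, this follows from $B(u)=(\frac2{\pi u})^{1/2}\cos(u-\frac\pi4)+O(u^{-3/2})$ and $|\mu^{1/2}-\lambda^{1/2}|\le|\mu-\lambda|$. If $\mu<\lambda/2$, the left side and the main term are both $O(|\mu-\lambda|)$. Integrating against $\eta(T(\mu-\lambda))$, and using that $\eta$ is even, we get
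\[k_0(r)=c_0\lambda^{\frac12}T^{-1}\hat\eta(r/T)\,r^{-\frac12}\cos(\lambda r-\tfrac\pi4)+O(1),\]
which proves \eqref{asym}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{phase}]
Since $\alpha\ne{\rm Id}$, we have $18\le\phi\le T+4$. In particular $\phi$ and $a$ are smooth, and $J\ge1$. Fix $t$, and take polar coordinates about $\tilde\gamma(t)$ with $\omega$ measured from $\tilde\gamma'(t)$. Then $\ell$ is the union of the rays $\omega=0$ and $\omega=\pi$, and $\alpha\tilde\gamma(s)$ has coordinates $(\phi(t,s),\omega(s))$. The first variation formula and the fact that $\alpha\tilde\gamma$ has unit speed give, respectively,
\begin{equation}\label{two}
\phi_t=-\cos\omega(s),\qquad\phi_s^2+J^2\omega'(s)^2=1.
\end{equation}
Differentiating the first identity in $s$ and using the second, we obtain
\begin{equation}\label{mixed}
|\phi_{st}|=\frac{\sqrt{1-\phi_t^2}\,\sqrt{1-\phi_s^2}}J.
\end{equation}

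Let $\theta\in[0,\frac\pi2]$ be the distance from $\omega(s)$ to $\pi\mathbb Z$. By \eqref{sturm}, the point $\alpha\tilde\gamma(s)$ is joined to $\ell$ by an arc of the circle $r=\phi$ of length at most $\theta\sinh\phi$. On the other hand, $d(\alpha\tilde\gamma(s),\ell)\ge d(\alpha o,\ell)-1>1$. Hence
\[\sqrt{1-\phi_t^2}=\sin\theta\ge\frac{2\theta}\pi\ge\frac2{\pi\sinh\phi}.\]
Because $\Gamma_{\rm tube}$ was defined symmetrically, we also have $d(\tilde\gamma(t),\alpha\ell)\ge d(o,\alpha\ell)-1>1$. Exchanging the roles of the two geodesics, we get the same lower bound for $\sqrt{1-\phi_s^2}$. Now \eqref{mixed} and \eqref{sturm} yield
\[|\phi_{st}|\ge\frac4{\pi^2\sinh^3\phi}\gtrsim e^{-3T}.\]

We turn to the upper bounds. By \eqref{two}, $|\phi_s|\le1$ and $|\omega'|\le1/J\le1$. The radial component of the geodesic equation for $\alpha\tilde\gamma$ is $\phi_{ss}=JJ_r(\omega')^2$. Thus
\[|\phi_{ss}|+|a|+|a_s|\lesssim1+J_r+|J_\omega|,\]
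and $J_r\lesssim e^T$ by \eqref{sturm}. Finally, \eqref{polar} shows that $v=J_\omega$ solves
\[v_{rr}=-Kv-K_\omega J,\qquad v|_{r=0}=v_r|_{r=0}=0.\]
Since $|K_\omega|\le J\sup_M|\nabla K|$, we have $|v_{rr}|\le|v|+Ce^{2r}$. Gronwall's inequality, applied to $|v|+|v_r|$, gives $|J_\omega|\lesssim e^{2r}$. At $r=\phi$ this is $O(e^{2T})$, as required.
\end{proof}

\begin{remark}
Identity \eqref{mixed} is a case of the classical second variation formula. A lower bound for $\theta$ of the above kind was derived from Toponogov's theorem in \cite{top}, and the lower bound for $|\phi_{st}|$ when neither angle is small appears in \cite[Section 2]{blair}. By \eqref{mixed}, $\phi_{st}$ vanishes exactly when $\alpha\tilde\gamma(s)\in\ell$ or $\tilde\gamma(t)\in\alpha\ell$. The tube used in \cite{xz} and \cite{blair} removes only the first possibility, whereas $\Gamma_{\rm tube}$ removes both.
\end{remark}

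\begin{remark}
A reader willing to quote \eqref{L2} can deduce \eqref{loglog} from \eqref{size} in a few lines, by a strong-type variant of the duality argument in \cite{sogge} and \cite{xz}. Let $\|f\|_{L^2(M)}=1$, $u=(\chi_If)\circ\gamma$ and $h=|u|^2u$. By \eqref{size}, the kernel of $S$ is $O(\lambda^{1/2}T^{-1}|t-s|^{-1/2}+\lambda^{1/2}e^{CT})$. Since $\|h\|_{4/3}=\|u\|_4^3$ and $\|h\|_1\le\|u\|_2\|u\|_4^2$, inequality \eqref{dual} gives, after division by $\|u\|_4^4$,
\[\|u\|_4^4\lesssim\lambda^{\frac12}T^{-1}\|u\|_4^2+\lambda^{\frac12}e^{CT}\|u\|_2^2.\]
Using \eqref{L2} and taking $T=(4C)^{-1}\log\log\lambda$, we get $\|u\|_4\lesssim\lambda^{1/4}(\log\log\lambda)^{-1/2}$. This remark plays no part in the proof of Theorem \ref{thm1}.
\end{remark}

\section{Surfaces with negative curvature}
When $K<0$, the leading coefficient in \eqref{hadamard} decays exponentially. This is a known source of extra logarithmic gains. It is used for $L^p(M)$ norms by Huang and Sogge \cite{hs}, and for Anosov geodesic flows by Zhang \cite{zhang}.

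\begin{proof}[Proof of Theorem \ref{thm2}]
By compactness, $K\le-\kappa^2$ for some $\kappa>0$, and Sturm comparison in \eqref{polar} gives $J\ge\kappa^{-1}\sinh\kappa r$. The factor $n^{-1/2}$ in \eqref{tube} may therefore be replaced by $(\sinh(\kappa n/2))^{-1/2}$, which is summable in $n$. Together with \eqref{id} and \eqref{outside}, this gives
\[\|S\|\lesssim\lambda^{\frac12}T^{-1}+\lambda^{\frac38}e^{C_1T}.\]
With $T=(16C_1)^{-1}\log\lambda$ the right side is $O(\lambda^{1/2}/\log\lambda)$, and the theorem follows from \eqref{dual}.
\end{proof}

\end{document}
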